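\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\angled}[2]{\langle #1,#2\rangle}

\title{A short proof of the measure-valued fluid limit\\ for partial service queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldsztajn, Paganini and Ferragut obtained the fluid limit of a many-server queue with preemptive Last-Come-First-Served (LCFS) service, abandonment during service, and correlated patience and service times. We give a short proof of their theorem which needs no martingales and no tightness criteria for processes. Randomness enters only through a law of large numbers for the data of the tasks. The rest is deterministic: the queues are enclosed between two fluid systems with prescribed thresholds, and counting the service delivered shows that these two systems coincide. The same comparison shows that the limiting transport equation has a unique solution for every admissible initial condition, which was known only for the null initial condition.
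\end{abstract}

\section{Introduction}

A partial service queue is a many-server system in which service can be interrupted, and a task leaves when its patience runs out even if it is being served. Its state is a point measure on $\R_+^2$ that records the attained service and time in the system of each task. Goldsztajn, Paganini and Ferragut studied these queues under the preemptive LCFS policy in \cite{GPF}. Their main result, \cite[Theorem 3.2]{GPF}, says that the normalized state processes are relatively compact in the many-server regime, and that all their limits solve a transport equation with discontinuous feedback.

This paper proves that theorem by a comparison argument. Under LCFS, a task is served when its time in the system is below a threshold determined by the state. The thresholds need not converge as the number of servers grows, so we take their upper and lower limits and run one fluid system with each. The system with the upper threshold gives every task at least as much service as the other. Yet it keeps no more servers busy, because it inherits the capacity constraint of the queues, while the other system inherits their non-idling property. Since total service is the time integral of the number of busy servers, the two systems must agree. The queues are enclosed between them and therefore converge.

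\subsection{Background and motivation}

The only earlier proof known to us is the one in \cite{GPF}. It follows the program developed by Kaspi and Ramanan in \cite{KaspiR} and by Kang and Ramanan in \cite{KangR}. Our proof replaces each of its three stages.
\begin{enumerate}
\item \emph{Departures.} In \cite{GPF}, the compensators and quadratic variations of the departure processes are computed. Here the service requirement and patience are attached to each task from the start. The queue is then a deterministic function of one empirical measure, which obeys the usual law of large numbers.
\item \emph{Tightness.} In \cite{GPF}, the criteria of Jakubowski and Kurtz are checked for four sequences of measure-valued processes. Here the comparison gives uniform convergence on compact intervals directly.
\item \emph{Limiting equation.} In \cite{GPF}, limits are taken inside integrals containing discontinuous service rates and unbounded hazard rates. Here hazard rates appear only after the limit is taken, when the chain rule is applied along one trajectory.
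\end{enumerate}

Several ingredients come from earlier work. Gromoll, Robert and Zwart in \cite{GRZ}, and Zhang in \cite{Zhang}, keep residual service and patience times in the state and rely on laws of large numbers instead of martingales. Atar, Biswas, Kaspi and Ramanan obtain fluid limits of priority queues from the continuity of a deterministic map in \cite{ABKR}. Proving convergence by comparing upper and lower limits is the half-relaxed limit method of Barles and Perthame \cite{BP}, and playing monotonicity against a conserved integral is in the spirit of Crandall and Tartar \cite{CT}. Prescribed thresholds are used in \cite[Section 5.4]{GPF} to study the limiting equation. The upper and lower limits of the thresholds appear in \cite[Lemma 4.23]{GPF}, after a convergent subsequence has been extracted. What we add is the count of delivered service, which makes these two limits sufficient for proving convergence. No result of the papers just cited is used in our proofs.

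\subsection{Organization of the paper}

Section \ref{sec:model} describes the model and relates our assumptions to those of \cite{GPF}. In particular, it makes explicit a condition on the initial tasks that is used in \cite{GPF} and cannot be omitted. Section \ref{sec:results} states the results, and Section \ref{sec:proof} contains the whole proof of the fluid limit. Section \ref{sec:fluid}, which that proof does not need, establishes uniqueness and recovers the other main results of \cite{GPF}. Appendix \ref{app} checks that our condition on the limiting initial states follows from the hypotheses of \cite{GPF}.

\subsection{Notation and terminology}

We write $\wedge$ and $\vee$ for minimum and maximum, and $\angled{f}{\mu}$ for $\int f\,d\mu$. The space $\calM$ of finite nonnegative measures on $\R_+^2=[0,\infty)^2$ carries the weak topology, metrized by the bounded-Lipschitz distance. The space $D_\calM[0,\infty)$ of c\`adl\`ag paths carries the Skorohod-$J_1$ topology. Functions of class $C^1$ on an orthant have continuous partial derivatives up to its boundary. Time is usually written as a subscript.

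From the theory of weak convergence we use the portmanteau theorem and two further results \cite[Theorems 2.1, 5.1 and 6.7]{Billingsley}. By Prohorov's theorem, a tight sequence of laws on a Polish space has a weakly convergent subsequence. By Skorohod's representation theorem, weakly convergent laws on a Polish space are the laws of almost surely convergent random variables.

\section{Model description}
\label{sec:model}

For $\mu\in\calM$ and $q\in[0,\infty]$, let
\[
F(\mu,q):=\mu\{(x,y):y\le q\}
\quad\text{and}\quad
\bar y_*(\mu):=\inf\{q\in\R_+:F(\mu,q)\ge1\},
\]
with $\inf\emptyset=\infty$. By right-continuity,
\begin{equation}
\label{eq:quantile}
\bar y_*(\mu)\le q\iff F(\mu,q)\ge1\qquad\text{for all } q\in\R_+.
\end{equation}
The right-hand condition defines a closed subset of $\calM$, so $\bar y_*$ is a Borel function.

The system with $N$ servers starts with $M^N$ tasks, indexed by $1-M^N\le i\le0$, for which we set $a_i:=0$. Tasks $i\ge1$ arrive at times $a_i>0$, and $\calR^N(t)<\infty$ counts the arrivals up to time $t$. Task $i$ has service requirement $b_i$ and patience $c_i$. Its \emph{position} $(x_i(t),y_i(t))\in\R_+^2$ consists of its attained service and its time in the system. We have $x_i(0)<b_i$ and $y_i(0)<c_i$, with $x_i(0)=y_i(0)=0$ for $i\ge1$. All these quantities may depend on $N$.

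The task departs at $d_i:=\inf\{t\ge a_i:x_i(t)\ge b_i\text{ or }y_i(t)\ge c_i\}$. The normalized state and the positions under preemptive LCFS satisfy
\begin{equation}
\label{eq:model}
\begin{gathered}
\bar\mu^N_t=\frac1N\sum_i\ind{a_i\le t<d_i}\,\delta_{(x_i(t),y_i(t))},\\
x_i(t)=x_i(0)+\int_{a_i\wedge t}^{d_i\wedge t}\ind{y_i(s)\le\bar y_*(\bar\mu^N_s)}\,ds,
\qquad
y_i(t)=y_i(0)+d_i\wedge t-a_i\wedge t.
\end{gathered}
\end{equation}
Service rates change only at arrivals and departures, and a bounded interval contains finitely many of these events. Thus \eqref{eq:model} defines $\bar\mu^N\in D_\calM[0,\infty)$ one event at a time, as a measurable function of the data of the tasks.

\subsection{Limiting regime and standing assumptions}

Fix a probability density $g$ on $\R_+^2$. For $z=(x,y)\in\R^2$, define the survival function $S$ and, when $S(z)>0$, the conditional law $G_z$ by
\[
S(z):=\int_{\R_+^2}\ind{b>x,\,c>y}\,g(b,c)\,db\,dc,
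\qquad
G_z(db,dc):=\frac{\ind{b>x,\,c>y}\,g(b,c)}{S(z)}\,db\,dc.
\]
The function $S$ is continuous and nonincreasing in each variable. If $x,y\le0$, then $S(z)=1$ and $G_z$ has density $g$. Let $U:=\{z\in\R_+^2:S(z)>0\}$. We call $\mu\in\calM$ \emph{admissible} if it is concentrated on $U$ and its $y$-marginal is absolutely continuous.

\begin{assumption}
\label{ass}
We assume the following throughout.
\begin{enumerate}
\item[(a)] For some $\lambda_0>0$, the processes $\calR^N/N$ converge in distribution to $t\mapsto\lambda_0t$.
\item[(b)] The sequence $\bar\mu^N_0$ is tight in $\calM$, and its subsequential limits in distribution are almost surely admissible.
\item[(c)] The positions at time zero lie in $U$. Given these positions and $\calR^N$, the vectors $(b_i,c_i)$ are independent, with respective laws $G_{(x_i(0),y_i(0))}$.
\item[(d)] The function $S$ is continuously differentiable on $U$.
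\end{enumerate}
\end{assumption}

The hazard rates are $(h^x,h^y):=-\nabla S/S$ on $U$, and zero elsewhere. They are nonnegative and may be unbounded.

Conditions (a), (b) and (d) follow from \cite[Assumptions 2.2 and 2.4]{GPF}. For the renewal arrivals considered there, (a) is the functional law of large numbers. Condition (d) and the tightness in (b) are assumed there, and the rest of (b) is checked in Lemma \ref{lem:initial}. Moreover, (b) is necessary for the fluid limit, being its conclusion at time zero. We do not need a bound on $E[M^N]$, a density for the interarrival times, or local boundedness of $g$.

\begin{remark}
\label{rem:convention}
For arriving tasks, (c) says that the vectors $(b_i,c_i)$ are independent with density $g$. For initial tasks, it says that the initial state reveals nothing about $(b_i,c_i)$ except that the task has not yet left. The second property is not listed among the assumptions of \cite{GPF}, but the proofs of Lemma 4.2 and Theorem 4.7 there use it to compute conditional departure probabilities.

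The fluid limit is false if this property is simply omitted. Take $g(b,c)=e^{-b-c}$, Poisson arrivals of rate $N$ and $M^N=N$. Let all the $(b_i,c_i)$ be independent with density $g$, and place initial task $i$ at $(0,3c_i/4)$. The listed assumptions of \cite{GPF} hold. Initial task $i$ leaves by time $c_i/4$, so any limit has total mass at most $e^{-4t}+t$ at time $t$. However, $h^x=h^y=1$. Letting the test function increase to one in \eqref{eq:transport} below shows that the total mass $m_t$ of a solution satisfies $1+t-2\int_0^tm_s\,ds\le m_t\le1+t$. Hence $m_t\ge1-t-t^2$, which exceeds $e^{-4t}+t$ for small $t>0$.
\end{remark}

\section{Statements of main results}
\label{sec:results}

A \emph{threshold} is a Borel function $\theta:\R_+\to[0,\infty]$. For a $C^1$ function $\varphi=\varphi_s(x,y)$, let
\[
\calA^\theta_s\varphi:=\partial_s\varphi_s+\partial_y\varphi_s-h^y\varphi_s
+\ind{y\le\theta_s}\left(\partial_x\varphi_s-h^x\varphi_s\right).
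\]

\begin{definition}
\label{def:fluid}
A path $\mu\in D_\calM[0,\infty)$ solves the \emph{transport problem with threshold} $\theta$ if, for every $t\ge0$, the measure $\mu_t$ is admissible,
\begin{equation}
\label{eq:finite}
\int_0^t\angled{\ind{y\le\theta_s}h^x+h^y}{\mu_s}\,ds<\infty,
\end{equation}
and every $\varphi\in C^1_c(\R_+^3)$ satisfies
\begin{equation}
\label{eq:transport}
\angled{\varphi_t}{\mu_t}=\angled{\varphi_0}{\mu_0}+\lambda_0\int_0^t\varphi_s(0,0)\,ds+\int_0^t\angled{\calA^\theta_s\varphi}{\mu_s}\,ds.
\end{equation}
The path solves the \emph{fluid problem} if this holds with $\theta_t=\bar y_*(\mu_t)$.
\end{definition}

The fluid problem is that of \cite[Definition 3.1]{GPF}. The threshold enters only through integrals against $\mu_s$, so a solution with threshold $\theta$ solves the fluid problem whenever
\begin{equation}
\label{eq:feedback}
\ind{y\le\theta_t}=\ind{y\le\bar y_*(\mu_t)}\qquad\mu_t\text{-almost everywhere, for each }t\ge0.
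\end{equation}

\subsection{Measure-valued fluid limit}

The first assertion below is \cite[Theorem 3.2]{GPF}.

\begin{theorem}
\label{thm:main}
The laws of the processes $\bar\mu^N$ on $D_\calM[0,\infty)$ are relatively compact, and every subsequential limit almost surely solves the fluid problem. More precisely, along any subsequence on which $\bar\mu^N_0$ converges in distribution, $\bar\mu^N$ converges in distribution to a process whose paths are almost surely continuous solutions of the fluid problem.
\end{theorem}

\subsection{Limiting transport equation}

Let $y_*:=\inf\{q\ge0:\lambda_0\int_0^qS(u,u)\,du\ge1\}$, and define
\begin{equation}
\label{eq:nu}
\nu_t:=\lambda_0\int_0^tS(u\wedge y_*,u)\,\delta_{(u\wedge y_*,u)}\,du\qquad\text{for }t\in[0,\infty].
\end{equation}

\begin{theorem}
\label{thm:fluid}
For each admissible $\mu_0$, the fluid problem has exactly one solution $\mu$ starting at $\mu_0$. In addition:
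\begin{enumerate}
\item[(a)] The solution starting at the null measure is $\nu$. It satisfies $\bar y_*(\nu_t)=\infty$ for $t<y_*$ and $\bar y_*(\nu_t)=y_*$ for $y_*\le t<\infty$.
\item[(b)] The difference $\xi:=\mu-\nu$ takes values in $\calM$ and solves the transport problem with threshold $\bar y_*(\mu)$ and with $\lambda_0$ replaced by zero.
\item[(c)] As $t\to\infty$, we have $\xi_t(\R_+^2)\to0$. Thus $\mu_t\to\nu_\infty$ vaguely, and weakly if $\nu_\infty$ is finite.
\end{enumerate}
\end{theorem}

This contains \cite[Theorems 3.4--3.6]{GPF}. There, uniqueness is proved only for $\mu_0=0$, and $\xi_t(\R_+^2)\to0$ is proved when $y_*<\infty$ or under a lower bound on $h^y$.

\section{Proof of the fluid limit}
\label{sec:proof}

\subsection{Outline of the proof}

Section \ref{sub:labels} expresses the state in terms of the threshold and of the empirical measure of the task data, which we call the input. Section \ref{sub:inputs} shows that the inputs converge. Section \ref{sub:prescribed} shows that the limiting input, run with any threshold, solves the transport problem with that threshold. Section \ref{sub:comparison} compares the upper and lower thresholds and concludes.

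\subsection{Pre-limit dynamics}
\label{sub:labels}

We regard a task arriving at time $a>0$ as starting from $(-a,-a)$ at time zero. A \emph{label} is a point $w=(z,b,c)\in\R^4$, where $z=(x,y)$ lies in $U$ or has the form $(-a,-a)$ with $a>0$, and where $b>x\vee0$ and $c>y\vee0$. Given a label and a threshold $\theta$, define
\[
X_t:=x+\int_0^t\ind{y+s\le\theta_s}\,ds,\qquad Y_t:=y+t,\qquad
I_t:=\ind{X_t<b,\ 0\le Y_t<c},
\]
and $Z_t:=(X_t,Y_t)$. The trajectory $Z$ does not depend on $(b,c)$. Since $\theta\ge0$, the trajectory from $(-a,-a)$ reaches the origin at time $a$. The indicator $I_t$ tells whether the task is present at time $t$. The service that it receives during $[0,t]$ is
\begin{equation}
\label{eq:work}
W_t:=\int_0^tI_s\ind{Y_s\le\theta_s}\,ds=\ind{Y_t\ge0}\left[\left(b\wedge X_{t\wedge(c-y)}\right)-(x\vee0)\right].
\end{equation}
Indeed, the integral is the increase of $b\wedge X$ from the arrival time $(-y)\vee0$, when $X=x\vee0$, until time $t\wedge(c-y)$. Raising the threshold increases $X$, so \eqref{eq:work} shows that \emph{$W_t$ is nondecreasing in $\theta$}.

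An \emph{input} is a measure $\Lambda$ on labels whose restriction $\Lambda_T$ to $\{y\ge-T\}$ is finite for all $T$. We write $\Lambda^N\to\Lambda$ if $\Lambda^N_T\to\Lambda_T$ weakly on $\R^4$ for each integer $T\ge1$. An input and a threshold generate the measures
\[
\mu_t[\Lambda,\theta]:=\int I_t\,\delta_{Z_t}\,d\Lambda\in\calM.
\]
We call $\mu\in D_\calM[0,\infty)$ an \emph{LCFS path with input} $\Lambda$ if $\mu=\mu[\Lambda,\theta]$ for $\theta_t=\bar y_*(\mu_t)$.

In the system with $N$ servers, let $z_i:=(x_i(0),y_i(0))$ for $i\le0$ and $z_i:=(-a_i,-a_i)$ for $i\ge1$. Take $\theta=\bar y_*(\bar\mu^N)$ and the label $(z_i,b_i,c_i)$. By \eqref{eq:model}, $Z_t$ is the position of task $i$ for $a_i\le t\le d_i$. Since $X$ and $Y$ are nondecreasing, $I_t=\ind{a_i\le t<d_i}$. Therefore
\begin{equation}
\label{eq:prelimit}
\bar\mu^N\text{ is an LCFS path with input }\Lambda^N:=\frac1N\sum_i\delta_{(z_i,b_i,c_i)}.
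\end{equation}

\subsection{Convergence of inputs}
\label{sub:inputs}

The \emph{fluid input} of an admissible measure $\mu_0$ is
\[
\Lambda(dz,db,dc):=\rho(dz)\,G_z(db,dc),\qquad\text{where}\quad
\rho:=\mu_0+\lambda_0\int_0^\infty\delta_{(-a,-a)}\,da.
\]
Note that the $y$-marginal of $\rho$ is absolutely continuous.

\begin{lemma}
\label{lem:lln}
Suppose that the initial positions and arrival times are deterministic, that $\bar\mu^N_0$ converges to an admissible $\mu_0$, and that $\calR^N(t)/N\to\lambda_0t$ for all $t$. Then $\Lambda^N$ converges almost surely to the fluid input $\Lambda$ of $\mu_0$.
\end{lemma}

\begin{proof}
Fix $T$ and restrict all measures to $\{y\ge-T\}$. By hypothesis, $\rho^N:=N^{-1}\sum_i\delta_{z_i}$ converges weakly to $\rho$. Let $f\in C_b(\R^4)$. By dominated convergence, the bounded function $\hat f(z):=\int f(z,b,c)\,G_z(db,dc)$ is continuous on the open set $\{S>0\}$, which carries $\rho^N$ and $\rho$. Hence
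\[
E\angled{f}{\Lambda^N}=\angled{\hat f}{\rho^N}\to\angled{\hat f}{\rho}=\angled{f}{\Lambda}.
\]
Moreover, $\angled{f}{\Lambda^N}-E\angled{f}{\Lambda^N}$ is $1/N$ times a sum of $O(N)$ independent, centered and uniformly bounded variables. Its fourth moment is $O(N^{-2})$, which is summable, so it tends to zero almost surely. Finally, countably many functions $f$ suffice to test weak convergence: the constant one and a countable dense subset of $C_c(\R^4)$.
\end{proof}

\subsection{Prescribed thresholds}
\label{sub:prescribed}

Let $\Lambda$ be the fluid input of an admissible $\mu_0$. Integrating out $(b,c)$ gives
\begin{equation}
\label{eq:formula}
\angled{\phi}{\mu_t[\Lambda,\theta]}=\int_{\{y\ge-t\}}\phi(Z_t)\,p_t\,\rho(dz),
\qquad\text{where}\quad p_t:=\frac{S(Z_t)}{S(z)}\in[0,1].
\end{equation}

\begin{lemma}
\label{lem:transport}
For every threshold $\theta$, the path $\mu[\Lambda,\theta]$ is continuous, starts at $\mu_0$ and solves the transport problem with threshold $\theta$. This also holds if $\lambda_0=0$.
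\end{lemma}

\begin{proof}
The initial value is read from \eqref{eq:formula}. Continuity follows by bounded convergence, because $\rho\{y=-t\}=0$ for each $t$. The measure at time $t$ is admissible because $p_t=0$ when $Z_t\notin U$, and because its $y$-marginal is dominated by a translate of that of $\rho$.

Fix $z$, let $a:=(-y)\vee0$, and put $H_s:=\ind{Y_s\le\theta_s}h^x(Z_s)+h^y(Z_s)$ for $s\ge a$. We have $p_a=1$. While the Lipschitz curve $Z$ stays in $U$, the chain rule gives
\begin{equation}
\label{eq:survival}
p_t=1-\int_a^tH_s\,p_s\,ds.
\end{equation}
If $Z$ leaves $U$, then $p$ vanishes from that time on. As $p$ is continuous, \eqref{eq:survival} holds for all $t\ge a$. In particular, $\int_a^tH_sp_s\,ds\le1$. Integrating against $\rho$ over $\{y\ge-t\}$ bounds the integral in \eqref{eq:finite} by $\mu_0(\R_+^2)+\lambda_0t$.

For $\varphi\in C^1_c(\R_+^3)$, the product rule and \eqref{eq:survival} give
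\[
\varphi_t(Z_t)\,p_t=\varphi_a(Z_a)+\int_a^t(\calA^\theta_s\varphi)(Z_s)\,p_s\,ds.
\]
Here $Z_a=z$ if $a=0$, and $Z_a=(0,0)$ otherwise. Integrating against $\rho$ over $\{y\ge-t\}$ yields \eqref{eq:transport}; Fubini's theorem applies by \eqref{eq:finite}.
\end{proof}

\subsection{Characterization of the limit}
\label{sub:comparison}

The next proposition is the main step. It is deterministic, so the dependence between the thresholds and the task data in the stochastic system plays no role.

\begin{proposition}
\label{prop:main}
Let $\Lambda$ be the fluid input of an admissible $\mu_0$, and let $\mu^N$ be LCFS paths with inputs $\Lambda^N\to\Lambda$. Then $\mu^N$ converges, uniformly on compact intervals, to a continuous solution of the fluid problem starting at $\mu_0$.
\end{proposition}

\begin{proof}
Define
\[
\theta^N_t:=\bar y_*(\mu^N_t),\qquad
\theta^-_t:=\liminf_N\theta^N_t,\qquad
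\theta^+_t:=\limsup_N\theta^N_t,\qquad
\mu^\pm:=\mu[\Lambda,\theta^\pm].
\]
Fix an integer $T\ge1$. The total masses $m_N$ of $\Lambda^N_T$ converge to the total mass $m>0$ of $\Lambda_T$. By Skorohod's theorem, an auxiliary probability space, with expectation $\mathsf E$, carries random labels
\[
w_N=(x_N,y_N,b_N,c_N)\to w=(x,y,b,c)\quad\text{almost surely},
\]
with laws $\Lambda^N_T/m_N$ and $\Lambda_T/m$. A superscript $N$ on $X,Y,Z,I$ refers to the pair $(w_N,\theta^N)$, and a superscript $\pm$ on $X,Z,I,W$ refers to $(w,\theta^\pm)$. We keep $Y_t=y+t$. All times below lie in $[0,T)$, so that
\[
\angled{\phi}{\mu^N_t}=m_N\,\mathsf E\big[I^N_t\phi(Z^N_t)\big]
\quad\text{and}\quad
\angled{\phi}{\mu^\pm_t}=m\,\mathsf E\big[I^\pm_t\phi(Z^\pm_t)\big].
\]

\medskip\noindent
\emph{Step 1: the two fluid systems enclose the queues.}
The sets $\{s:\theta^-_s-s=u\}$, $u\in\R$, are disjoint, so only countably many have positive length. The law of $y$ has no atoms. Hence, almost surely, $y+s\ne\theta^-_s$ for almost every $s$. For such $s$,
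\[
\ind{y+s\le\theta^-_s}\le\liminf_N\ind{y_N+s\le\theta^N_s}\le\limsup_N\ind{y_N+s\le\theta^N_s}\le\ind{y+s\le\theta^+_s}.
\]
Let $t_N\to t$. By Fatou's lemma and $|X^N_{t_N}-X^N_t|\le|t_N-t|$, almost surely
\begin{equation}
\label{eq:X}
X^-_t\le\liminf_NX^N_{t_N}\le\limsup_NX^N_{t_N}\le X^+_t
\quad\text{and}\quad Y^N_{t_N}\to Y_t.
\end{equation}
Given $(x,y)$, the vector $(b,c)$ has a density while $X^-_t$ and $Y_t$ are constants. Thus $X^-_t\ne b$ and $Y_t\ne c$ almost surely, and also $Y_t\ne0$. So $I^+_t=1$ implies that $X^+_t<b$ and $0<Y_t<c$, while $I^-_t=0$ implies that $X^-_t>b$ or $Y_t\notin[0,c]$. By \eqref{eq:X}, these strict inequalities pass to the label $w_N$ for large $N$. Hence, almost surely,
\begin{equation}
\label{eq:I}
I^+_t\le\liminf_NI^N_{t_N}\le\limsup_NI^N_{t_N}\le I^-_t.
\end{equation}

\medskip\noindent
\emph{Step 2: the upper system keeps no more servers busy than the lower one.}
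For each $q\in[0,\infty]$ we have $Y_t\ne q$ almost surely. So \eqref{eq:I} and Fatou's lemma give
\begin{equation}
\label{eq:F}
F(\mu^+_t,q)\le\liminf_NF(\mu^N_t,q)\le\limsup_NF(\mu^N_t,q)\le F(\mu^-_t,q).
\end{equation}
If $q<\theta^+_t$, then $F(\mu^N_t,q)<1$ for infinitely many $N$ by \eqref{eq:quantile}, and thus $F(\mu^+_t,q)\le1$. Likewise, if $\theta^-_t<q<\infty$, then $F(\mu^N_t,q)\ge1$ for infinitely many $N$, and thus $F(\mu^-_t,q)\ge1$. Since $\mu^\pm_t$ are admissible, the functions $F(\mu^\pm_t,\cdot)$ are continuous on $[0,\infty]$ and vanish at zero. Therefore
\begin{equation}
\label{eq:capacity}
F(\mu^+_t,\theta^+_t)\le1,\qquad\text{and}\qquad F(\mu^-_t,\theta^-_t)\ge1\quad\text{if }\theta^-_t<\infty.
\end{equation}
Using \eqref{eq:capacity} if $\theta^-_t<\infty$, and \eqref{eq:F} with $q=\infty$ otherwise, we obtain
\begin{equation}
\label{eq:busy}
F(\mu^+_t,\theta^+_t)\le F(\mu^-_t,\theta^-_t).
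\end{equation}

\medskip\noindent
\emph{Step 3: the two systems coincide.}
By the definition of $W$, Tonelli's theorem and \eqref{eq:busy},
\[
m\,\mathsf E[W^+_t]=\int_0^tF(\mu^+_s,\theta^+_s)\,ds\le\int_0^tF(\mu^-_s,\theta^-_s)\,ds=m\,\mathsf E[W^-_t].
\]
But $W^+_t\ge W^-_t$, because $\theta^+\ge\theta^-$. Hence $W^+_t=W^-_t$ almost surely. By \eqref{eq:work}, this gives $b\wedge X^+_t=b\wedge X^-_t$ on the event $\{0\le Y_t<c\}$. Consequently, almost surely $I^+_t=I^-_t$, and $X^+_t=X^-_t$ whenever these indicators equal one. In particular, $\mu^+_t=\mu^-_t=:\mu_t$.

Now \eqref{eq:X} and \eqref{eq:I} show that $I^N_{t_N}\phi(Z^N_{t_N})\to I^+_t\phi(Z^+_t)$ almost surely for $\phi\in C_b(\R_+^2)$. By bounded convergence,
\[
\mu^N_{t_N}\to\mu_t\quad\text{whenever}\quad t_N\to t.
\]
Since $T$ is arbitrary and $\mu$ is continuous by Lemma \ref{lem:transport}, this is uniform convergence on compact intervals.

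\medskip\noindent
\emph{Step 4: the limit solves the fluid problem.}
By Lemma \ref{lem:transport}, $\mu$ solves the transport problem with threshold $\theta^+$, so it remains to check \eqref{eq:feedback} for $\theta^+$. By \eqref{eq:quantile} and \eqref{eq:capacity}, we have $\bar y_*(\mu_t)\le\theta^-_t\le\theta^+_t$. If $\bar y_*(\mu_t)=\infty$, then the thresholds agree. Otherwise,
\[
\mu_t\{\bar y_*(\mu_t)<y\le\theta^+_t\}=F(\mu_t,\theta^+_t)-F(\mu_t,\bar y_*(\mu_t))\le1-1=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Assumption \ref{ass}(b) and Prohorov's theorem, it suffices to prove the second assertion. Consider a subsequence along which $\bar\mu^N_0$ converges in distribution. The pairs $(\bar\mu^N_0,\calR^N/N)$ then converge in distribution, because the second limit is deterministic. By Skorohod's theorem, we may take versions of these pairs that converge almost surely. Given all these versions, draw the vectors $(b_i,c_i)$ as in Assumption \ref{ass}(c). The resulting processes $\bar\mu^N$ have their original laws.

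The limiting initial state is almost surely admissible. Applied conditionally on the initial states and arrival processes, Lemma \ref{lem:lln} shows that $\Lambda^N$ converges almost surely to its fluid input. By \eqref{eq:prelimit} and Proposition \ref{prop:main}, $\bar\mu^N$ converges almost surely to a continuous solution of the fluid problem. The convergence is uniform on compact intervals, so it holds in the $J_1$ topology and hence in distribution.
\end{proof}

Assumption \ref{ass}(c) served only to obtain $\Lambda^N\to\Lambda$. If $\bar\mu^N_0$ tends to the null measure, as in \cite[Corollary 3.3]{GPF}, then the initial tasks have vanishing mass in $\Lambda^N$. In that case the condition discussed in Remark \ref{rem:convention} is not needed.

\section{Analysis of the fluid problem}
\label{sec:fluid}

\subsection{Representation of solutions}

The following converse of Lemma \ref{lem:transport} uses the duality argument of \cite[Section 5.4]{GPF}: test against a solution of the backward equation divided by $S$. To treat arbitrary thresholds, we smooth the service rate before solving the backward equation.

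\begin{lemma}
\label{lem:representation}
If $\mu$ solves the transport problem with threshold $\theta$, then $\mu=\mu[\Lambda,\theta]$, where $\Lambda$ is the fluid input of $\mu_0$.
\end{lemma}

\begin{proof}
Fix $t>0$ and $\phi\in C^1_c(U)$, and extend $f:=\phi S$ by zero to $\R_+^2$. Let $k(s,u):=\ind{u+s\le\theta_s}$. By mollification, choose smooth $k^n:\R^2\to[0,1]$ that converge to $k$ almost everywhere on $[0,t]\times\R$. For $s\in[0,t]$ and $x,y\ge0$, set
\[
\psi^n_s(x,y):=f\left(x+\int_s^tk^n(\tau,y-s)\,d\tau,\ y+t-s\right).
\]
These functions vanish outside the set $K$ of points of $\R_+^2$ that lie componentwise below some point of the support of $\phi$. This set is a compact subset of $U$. Hence $\varphi^n:=\psi^n/S$, extended by zero, is $C^1$ with compact support on $[0,t]\times\R_+^2$. It is therefore the restriction of a function in $C^1_c(\R_+^3)$, and $\varphi^n_t=\phi$.

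The operator $\partial_s+\partial_y$ annihilates functions of $y-s$, so $(\partial_s+\partial_y)\psi^n=-k^n(s,y-s)\,\partial_x\psi^n$. Dividing by $S$ cancels the hazard rates in $\calA^\theta$, and we get, on $U$,
\[
\calA^\theta_s\varphi^n=\frac{\partial_s\psi^n+\partial_y\psi^n+k(s,y-s)\,\partial_x\psi^n}{S}
=(k-k^n)(s,y-s)\,\frac{\partial_x\psi^n}{S}.
\]
The last fraction is bounded by $\|\partial_xf\|_\infty/\min_KS$. The measures $\mu_s$ have absolutely continuous $y$-marginals, and their masses are bounded on $[0,t]$ because $\mu$ is c\`adl\`ag. By bounded convergence, the last term of \eqref{eq:transport} with $\varphi=\varphi^n$ tends to zero. Thus
\[
\angled{\phi}{\mu_t}=\lim_n\left[\angled{\psi^n_0/S}{\mu_0}+\lambda_0\int_0^t\psi^n_a(0,0)\,da\right].
\]

For almost every $u$, we have $k^n(\cdot,u)\to k(\cdot,u)$ almost everywhere on $[0,t]$. Writing $Z_t(z)$ for the trajectory from $z$, it follows that $\psi^n_0(z)\to f(Z_t(z))$ for $\mu_0$-almost every $z$, and that $\psi^n_a(0,0)\to f(Z_t(-a,-a))$ for almost every $a$. The limit above is therefore the right-hand side of \eqref{eq:formula}. Since $\mu_t$ and $\mu_t[\Lambda,\theta]$ are both concentrated on $U$, they are equal.
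\end{proof}

\subsection{Proof of Theorem \ref{thm:fluid}}

For existence, apply Theorem \ref{thm:main} with Poisson arrivals and $\lfloor N\mu_0(\R_+^2)\rfloor$ initial tasks, whose positions are sampled independently from the normalization of $\mu_0$.

For uniqueness, let $\mu$ and $\mu'$ be solutions starting at $\mu_0$. By Lemma \ref{lem:representation}, both are LCFS paths with the same fluid input. By Proposition \ref{prop:main}, the sequence $\mu,\mu',\mu,\mu',\dots$ converges. Hence $\mu=\mu'$.

For (a), take $\mu_0=0$ and the constant threshold $y_*$. Then \eqref{eq:formula} reduces to \eqref{eq:nu}, so $\nu$ solves the transport problem with this threshold. For finite $q$ and $t$,
\[
F(\nu_t,q)=\lambda_0\int_0^{q\wedge t}S(u\wedge y_*,u)\,du
\]
is at least one exactly when $q\wedge t\ge y_*$. This gives the stated values of $\bar y_*(\nu_t)$. Since $\nu_t$ is concentrated on $\{y\le t\}$, condition \eqref{eq:feedback} holds, and $\nu$ solves the fluid problem.

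For (b), let $\theta:=\bar y_*(\mu)$, so that $\mu=\mu[\Lambda,\theta]$ by Lemma \ref{lem:representation}. Splitting $\rho$ in \eqref{eq:formula} into its arrival part and $\mu_0$ gives $\mu=\tilde\nu+\tilde\xi$. By Lemma \ref{lem:transport}, both terms solve the transport problem with threshold $\theta$, the first from the null measure and the second with $\lambda_0=0$. The measure $\tilde\nu_t$ is concentrated on $\{y\le t\}$, and $\tilde\xi_t$ on $\{y>t\}$. Hence $F(\mu_t,q)=F(\tilde\nu_t,q)$ for $q\le t$, and \eqref{eq:quantile} gives $\theta_t\wedge t=\bar y_*(\tilde\nu_t)\wedge t$. So $\tilde\nu$ satisfies \eqref{eq:feedback} and solves the fluid problem. By uniqueness, $\tilde\nu=\nu$ and $\tilde\xi=\xi$.

For (c), formula \eqref{eq:formula} and bounded convergence give
\[
\xi_t(\R_+^2)=\int\frac{S(Z_t)}{S(z)}\,\mu_0(dz)\le\int\frac{S(x,y+t)}{S(x,y)}\,\mu_0(dx,dy)\to0.
\]
The remaining claims follow because $\nu_t$ increases to $\nu_\infty$. \qed

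\appendix

\section{Proofs of auxiliary results}
\label{app}

The hypotheses of the two parts below are supplied by items (c) and (f) of \cite[Assumption 2.2]{GPF}, respectively. Together, they give the admissibility in Assumption \ref{ass}(b).

\begin{lemma}
\label{lem:initial}
Suppose that $\bar\mu^N_0$ converges in distribution to $\bar\mu_0$ along a subsequence.
\begin{enumerate}
\item[(i)] Assume that, almost surely, some locally integrable function $\vartheta\geq0$ satisfies
\[
\limsup_N\bar\mu^N_0(\R_+\times[u,v])\le\int_u^v\vartheta(s)\,ds\qquad\text{for all }0\le u\le v<\infty.
\]
Then the $y$-marginal of $\bar\mu_0$ is almost surely absolutely continuous.
\item[(ii)] Assume that $(b_i,c_i)$ is defined and has density $g$ for every $i\le0$. Then $\bar\mu_0$ is almost surely concentrated on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts use the portmanteau theorem and the fact that $\{\mu:\mu(A)>\varepsilon\}$ is open in $\calM$ when $A$ is open in $\R_+^2$.

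(i) Fix an integer $L$. Let $\calO_\delta$ be the countable family of sets $\R_+\times O$, where $O\subset[0,L)$ has length less than $\delta$ and is a finite union of intervals that are open in $\R_+$ and have rational endpoints. By hypothesis,
\[
\eta_\delta:=\sup_{A\in\calO_\delta}\limsup_N\bar\mu^N_0(A)\to0\quad\text{almost surely as }\delta\downarrow0.
\]
For a finite family $\calO\subset\calO_\delta$ and $\varepsilon>0$,
\[
P\Big(\max_{A\in\calO}\bar\mu_0(A)>\varepsilon\Big)\le\liminf_NP\Big(\max_{A\in\calO}\bar\mu^N_0(A)>\varepsilon\Big)\le P(\eta_\delta\ge\varepsilon).
\]
Let $\calO$ increase to $\calO_\delta$, and then let $\delta\downarrow0$. We find that $\sup_{A\in\calO_\delta}\bar\mu_0(A)\to0$ in probability, and almost surely by monotonicity. This is absolute continuity on $[0,L)$.

(ii) First, $\int_{\{S=0\}}g=0$. Indeed, the points of $\{S=0\}$ that strictly dominate a rational point of this set lie in countably many quadrants of probability zero. Each line of slope one contains at most one of the remaining points, so these form a Lebesgue-null set.

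Each initial task satisfies $S(b_i,c_i)\le S(x_i(0),y_i(0))$. For $\varepsilon,\delta,L>0$, Markov's inequality therefore gives, along the subsequence,
\begin{align*}
P\big(\bar\mu_0\{S=0\}>\varepsilon\big)&\le\liminf_NP\big(\bar\mu^N_0\{S<\delta\}>\varepsilon\big)\\
&\le\sup_NP(M^N>LN)+\frac L\varepsilon\int_{\{S<\delta\}}g.
\end{align*}
Let $\delta\downarrow0$ and then $L\to\infty$, using that $M^N/N=\bar\mu^N_0(\R_+^2)$ is tight.
\end{proof}

\end{document}
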